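# Asymptotic enumeration of weighted random walks and random tridiagonal matrices

Claude

*Autonomous unpublished manuscript*

**Abstract**

The average of a power of a random tridiagonal matrix is a sum, over the compositions of an integer, of products of binomial coefficients. We prove a complete asymptotic expansion of this sum, with explicit amplitudes. The entries may be complex, and every bidiagonal ensemble with independent, identically distributed, non-constant entries taking finitely many values is covered. We thereby prove the formula predicted by Bauer, Bernard and Luck for even-visiting walks, determine its constant, and correct the predicted order of its first correction. We also count the walks that visit each site a multiple of $q$ times, and find the return probability on the lamplighter group with its standard generators.

## 1. Introduction.

Since Wigner's work, the moments of random matrices have been computed by counting walks. For tridiagonal matrices the walks lie on a line, and they can be counted exactly by the number of times they climb each bond. Cicuta, Contedini and Molinari [1] developed this correspondence, whose continued fraction form is due to Flajolet [2]. They reduced the resulting multiple sums to trigonometric sums when all entries are equal. For random entries they suggested that one should identify and count the dominant walks. The present paper does this, to all orders in the length.

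We consider walks of $m$ steps on the integers. A step $k\to k+1$ has weight $x_k$, a step $k\to k$ has weight $h_k$, and a step $k+1\to k$ has weight one. The pair $a_k=(h_k,x_k)$ is called a *letter*. The letters are independent and identically distributed, and $\langle\cdot\rangle$ denotes the average.

The best studied example is the sign model of Feinberg and Zee [3], with $h_k=0$ and $x_k=\pm1$. Its moments count the walks that visit each site an even number of times [4], [5]. Bauer, Bernard and Luck [6] predicted that the number of even-visiting Dyck paths of $4k$ steps is
$$
\mathcal N_k\sim B^{(0)}(2\ln2)^{4/3}\Big(\frac{\pi}{k}\Big)^{5/6}16^k\exp\Big[-\frac32\big((2\pi\ln2)^2k\big)^{1/3}\Big].\tag{1.1}
$$
They argued by analogy with a solvable "random mirror" model, where $x_k\in\{0,1\}$. The analogy leaves $B^{(0)}$ undetermined. They fitted the value $1.760$, assuming corrections of relative order $k^{-2/3}$.

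More is known for self-adjoint matrices, where the question is that of Lifshitz tails. The exponential factor is classical [7], [8]. Prefactors were obtained when the chain breaks into independent pieces, as for perfect traps [9] and for the switch-walk-switch lamplighter walk [10]. For unbroken chains, Nieuwenhuizen and Luck analysed the periodic amplitude of the tail [11], and rigorous two-sided bounds on the density of states were given in [12], [13]. Kotani found an exact equivalent for a continuum Poisson model [14]. These works use oscillation theory, positivity or the min-max principle, which are unavailable for complex weights. We know of no earlier proof of (1.1) and no earlier formula for its constant.

In sect. 2 we describe the effect of the disorder on a long homogeneous stretch by two complex phase shifts. In sect. 3 we sum over the length of the stretch, prove the expansion, and work out four examples.

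**Weighted walks and random tridiagonal matrices**

Let $M_{k,k}=h_k$, $M_{k,k+1}=x_k$ and $M_{k+1,k}=1$. We study
$$
T_m=\langle (M^m)_{00}\rangle\ \text{ on }\mathbb Z,\qquad D_m=\langle (M^m)_{11}\rangle\ \text{ on }\{1,2,\dots\}.
$$
The first sums over all closed walks and equals $\lim N^{-1}\langle{\rm tr}\,M^m\rangle$ for matrices of size $N$. The second sums over weakly positive closed walks. For $h_k=0$, the enumeration in [1] gives
$$
D_{2n}=\sum_{t\ge1}\ \sum_{\substack{n_1+\dots+n_t=n\\ n_j\ge1}}\ \prod_{j=1}^{t-1}\binom{n_j+n_{j+1}-1}{n_{j+1}}\prod_{j=1}^t\langle x^{n_j}\rangle .
$$

Fix $h\ge0$. The letters $e_\omega=(h\omega,\omega^2)$, $|\omega|=1$, are called *extremal*. We assume:

1. The letters lie in a compact set $\mathcal A\subset\mathbb C^2$, on which $|h_k|\le h$ and $|x_k|\le1$.
2. Each extremal letter of $\mathcal A$ is isolated in $\mathcal A$. There are therefore finitely many.
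3. The largest probability $p$ of an extremal letter satisfies $0<p<1$.

For $h=0$, every non-constant law with finite support satisfies these conditions after division by $\max|x|$. Laws without an extremal atom are not covered.

Let $\Omega$ be the set of $\omega$ such that $e_\omega$ has probability $p$, and put
$$
R=2+h,\quad \lambda=-\ln p,\quad S=\frac32\Big(\frac{2\pi^2\lambda^2m}{R}\Big)^{1/3},\quad
\kappa=\frac5{12}+\frac{\pi^2\lambda^2(R-6)}{16R}.
$$
Our main result, Proposition 6, is an expansion to all orders in $1/S$. It begins
$$
T_m=\frac{2\sqrt{\pi S}}{3\lambda}\,R^me^{-S}\Big[\Big(1+\frac\kappa S\Big)\sum_{\omega\in\Omega}\omega^mA^+_\omega A^-_\omega+O(S^{-2})\Big],\tag{1.2}
$$
$$
D_m=\frac{2R\sqrt{\pi S}}{3m}\,R^me^{-S}\Big[\Big(1+\frac\kappa S\Big)\sum_{\omega\in\Omega}\omega^mA^+_\omega B_\omega+O(S^{-2})\Big].\tag{1.3}
$$

We define the amplitudes for $\omega=1$. Throughout the paper, an index $\omega$ means that the letters are first replaced by $(h_k/\omega,\,x_k/\omega^2)$. Let
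$$
\sigma_+=\cfrac{1}{R-h_1-\cfrac{x_1}{R-h_2-\cdots}},\qquad
\sigma_-=\cfrac{x_1}{R-h_1-\cfrac{x_2}{R-h_2-\cdots}},\tag{1.4}
$$
and let $\sigma_\pm^{(j)}$ be the fractions stopped at $R-h_j$. Let $\Delta_j=(R-h_j)\Delta_{j-1}-x_j\Delta_{j-2}$, with $\Delta_0=1$ and $\Delta_{-1}=0$. Write $\eta(\sigma)=\frac{1+\sigma}{2(1-\sigma)}$, and let $\chi$ be the indicator of $a_1\ne e_1$. Then
$$
A^\pm=\big\langle\chi\,p^{-\eta(\sigma_\pm)}\big\rangle,\qquad
B=p^{-1/2}+\sum_{j\ge1}\Big\langle\chi\,\frac{x_1\cdots x_j\;p^{-\eta(\sigma_-^{(j)})}}{\Delta_j^2\,(1-\sigma_-^{(j)})^2}\Big\rangle.\tag{1.5}
$$
Convergence is proved in Proposition 3. A factor of the form $p^{-\eta}$, for a fixed real boundary value, already occurs in the mirror model of [6]. The terms $j\ge1$ of $B$ vanish in that model. They come from walks that cross a disordered region before reaching the homogeneous stretch.

## 2. Counting by phase shifts at the ends of a run.

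A *word* is a finite sequence of letters. A *run* is a maximal string of consecutive equal extremal letters. To a word we associate the complex symmetric matrix $J$ with diagonal entries $h_k$ and off-diagonal entries $\sqrt{x_k}$. It gives each closed walk the same weight as $M$ does. The positive constants $c,C$ depend only on $h$, $\mathcal A$ and $p$, and may change from line to line.

We first bound the numerical radius $w(J)=\max_{\|\psi\|=1}|(\psi,J\psi)|$. The proof combines the rotation argument used in [4] to locate the spectrum with a comparison by sine waves, as in [13]. For $|\zeta|=1$ define
$$
\alpha_k=h-{\rm Re}(h_k/\zeta),\qquad \beta_k=1-|{\rm Re}(\sqrt{x_k}/\zeta)|,\qquad \delta_\zeta(a_k)=\alpha_k+\beta_k .
$$
Both terms are non-negative, and $\delta_\zeta(a)=0$ only for $a=e_\zeta$.

**Proposition 1**

(i) Let $0<\gamma\le1$. If every $L+1$ consecutive letters include one with $\delta_\zeta\ge\gamma$, then for unit vectors $\psi$
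$$
{\rm Re}\,\zeta^{-1}(\psi,J\psi)\le h+2\cos\frac{\pi}{L+6\pi/\gamma}.
$$
(ii) There is a constant $C_0$ such that, if no run is longer than $L$, then $w(J)\le w_L:=h+2\cos\frac{\pi}{L+C_0}$.

Proof: let the word have $N$ letters and put $z_k=|\psi_k|$. Then
$$
R-{\rm Re}\,\zeta^{-1}(\psi,J\psi)\ge z_1^2+z_N^2+\sum_{k<N}Q_k,
$$
$$
Q_k=\alpha_kz_k^2+z_k^2+z_{k+1}^2-2(1-\beta_k)z_kz_{k+1}.
$$
We have both $Q_k\ge\alpha_kz_k^2+(z_k-z_{k+1})^2$ and $Q_k\ge\beta_k(z_k^2+z_{k+1}^2)$. Also $z_k^2+z_{k+1}^2\le3z_k^2+2(z_k-z_{k+1})^2$. Hence $\delta_\zeta(a_k)\ge\gamma$ implies $Q_k\ge\gamma'(z_k^2+z_{k+1}^2)$, with $\gamma'=\gamma/6$.

Cut the word after each such letter. This leaves blocks of $\ell\le L+1$ sites, each carrying at least the form
$$
\sum_{k<\ell}(z_k-z_{k+1})^2+\gamma'(z_1^2+z_\ell^2).
$$
Call its matrix $X$. Put $\theta=\pi/(L+\pi/\gamma')$ and $f_k=\cos\big((k-\frac{\ell+1}2)\theta\big)$, which is positive for $1\le k\le\ell$. Then
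$$
f_1\ge\cos\frac{L\theta}2=\sin\frac{\pi\theta}{2\gamma'}\ge\frac\theta{\gamma'},
$$
so that $f_1-f_0\le\theta\le\gamma'f_1$. The same holds at the other end, and therefore $Xf\ge(2-2\cos\theta)f$ entrywise. The off-diagonal entries of $X$ are non-positive, so by the Perron–Frobenius theorem its least eigenvalue is at least $2-2\cos\theta$. This proves (i).

Suppose that $\zeta_n\to\zeta$ and $\delta_{\zeta_n}(b_n)\to0$, with $b_n\in\mathcal A$. Then $b_n\to e_\zeta$, and by isolation $b_n=e_\zeta$ for large $n$. By compactness there is thus a $\gamma_0\in(0,1]$ such that, for every $\zeta$, the set $\{a\in\mathcal A:\delta_\zeta(a)<\gamma_0\}$ is empty or consists of one extremal letter. Now (ii) follows from (i), with $C_0=6\pi/\gamma_0$. $\bullet$

We use Berger's inequality $w(J^n)\le w(J)^n$ [15] and the elementary bound $\|X\|\le2w(X)$. If no run is longer than $L\ge1$, they give
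$$
|(J^m)_{kk}|\le w_L^m .\tag{2.1}
$$
For $|E-R|\le cL^{-2}$, the Neumann series of $G=(E-J)^{-1}$ then gives
$$
\|G\|\le CL^2,\qquad |G_{kl}|\le CL^2e^{-c|k-l|/L^2}.\tag{2.2}
$$

Now consider a chain $u\,e_1^L\,v$, made of a run of length $L$ between two words. Number the letters of each word outwards from the run, so that in both $a_1\ne e_1$. We add a small number $\varepsilon$ to the leftmost diagonal entry of the chain, and write the matrix as $J+\varepsilon P$.

Put $E=h+2\cos\varphi$. In what follows $\sigma_+=G_{11}$ for the word $v$, and $\sigma_-=x_1G_{11}$ for the word $u$. These are the stopped fractions (1.4), with $E$ in place of $R$ and with the perturbation included in $u$. If $u$ is empty, $\sigma_-=\varepsilon$. The *phase shifts* are
$$
\eta_\pm(\varphi)=\frac1\varphi\arctan\Big(\frac{1+\sigma_\pm}{1-\sigma_\pm}\tan\frac\varphi2\Big).
$$
At $\varphi=0$ they reduce to $\eta(\sigma_\pm)$. We write $\bar\eta=\eta_-+\eta_+$.

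**Proposition 2**

Suppose that $u$ and $v$ have no run longer than $K\ge1$. For complex $|\varphi|\le cK^{-2}$ and $|\varepsilon|\le cK^{-4}$, the functions $\sigma_\pm$, $(1-\sigma_\pm e^{i\varphi})^{-1}$ and $\eta_\pm$ are analytic and bounded by $C$, and $\eta_\pm$ are even in $\varphi$. For $L\ge2$,
$$
\det(E-J-\varepsilon P)=U\,\frac{\sin\big((L+\bar\eta)\varphi\big)}{\sin\varphi},\tag{2.3}
$$
where $U$ is analytic and does not vanish.

Proof: first take $\varphi=\varepsilon=0$. By induction on the length, every denominator in (1.4) has real part at least one. Hence, for any word, $|\sigma_-|\le1$ and $\sigma_+$ lies in the disc $\mathbb D=\{|g-\frac12|\le\frac12\}$. So
$$
\sigma_+=\frac1{R-h_1-x_1g},\quad g\in\mathbb D,\qquad\quad \sigma_-=\frac{x_1}{R-h_1-\tau},\quad|\tau|\le1 .
$$
The only point of modulus one in $\mathbb D$ is $1$. Thus either expression can equal $1$ only if $h_1=h$ and $x_1=1$. Since $\mathcal A\setminus\{e_1\}$ is compact, $|1-\sigma_\pm|\ge c$.

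By (2.2) and the resolvent identity, $\sigma_\pm$ differ from these values by at most $CK^4(|\varphi|^2+|\varepsilon|)$. This gives the analyticity and the bounds.

The determinants of the blocks $u$ and $v$ do not vanish. After their elimination, the remaining determinant times $\sin\varphi$ is
$$
\sin(L+1)\varphi-(\sigma_-+\sigma_+)\sin L\varphi+\sigma_-\sigma_+\sin(L-1)\varphi .
$$
The definition of $\eta_\pm$ gives
$$
e^{i(2\eta_\pm-1)\varphi}=\frac{1-\sigma_\pm e^{-i\varphi}}{1-\sigma_\pm e^{i\varphi}}.\tag{2.4}
$$
The previous expression therefore equals $(1-\sigma_-e^{i\varphi})(1-\sigma_+e^{i\varphi})e^{i(\bar\eta-1)\varphi}\sin((L+\bar\eta)\varphi)$. $\bullet$

For words of $j$ letters, at $\varepsilon=0$ and with $\Delta_j$ evaluated at $E$, define
$$
F_j^\pm(\varphi)=\chi\,p^{-\eta_\pm(\varphi)},\qquad
H_j(\varphi)=F_j^-(\varphi)\,\frac{x_1\cdots x_j}{\Delta_j^2\,(1-2\sigma_-\cos\varphi+\sigma_-^2)},\qquad H_0=p^{-1/2}.
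$$
Since $\partial_\varepsilon\sigma_-=x_1G_{1j}^2=x_1\cdots x_j/\Delta_j^2$, differentiation of (2.4) shows that
$$
p^{-\eta_-}\,\partial_\varepsilon\eta_-=\frac{\sin\varphi}{\varphi}\,H_j\tag{2.5}
$$
when $\chi=1$ or $j=0$. Let $[f]_r$ denote the coefficient of $\varphi^{2r}$ in $f$.

**Proposition 3**

For each $r$, the coefficients $[F_j^\pm]_r$ and $[H_j]_r$ are bounded by a fixed polynomial in $j$, and
$$
\big\langle|[F^\pm_{j+1}-F^\pm_j]_r|\big\rangle+\big\langle|[H_j]_r|\big\rangle\le C_re^{-cj^{1/4}} .
$$
Consequently the formal power series
$$
A^\pm(\varphi)=\lim_{j\to\infty}\langle F_j^\pm(\varphi)\rangle,\qquad B(\varphi)=\sum_{j\ge0}\langle H_j(\varphi)\rangle
$$
exist coefficient by coefficient. Their constant terms are (1.5).

Proof: Proposition 2 and (2.2) always apply with $K=j$. Cauchy's estimate then gives the polynomial bound.

Now take $K=\lceil j^{1/4}\rceil$. A run longer than $K$ occurs among $j+1$ letters with probability at most $Cjp^K$, and on this event we use the polynomial bound. Otherwise $|G_{1j}|\le Ce^{-c\sqrt j}$ on the disc $|\varphi|\le cK^{-2}$, by (2.2). This bounds $H_j$. It also bounds $F^\pm_{j+1}-F^\pm_j$, because one more letter changes $G_{11}$ by at most $|G_{1j}G'_{j+1,1}|$, where $G'$ is the resolvent of the longer word. Cauchy's estimate gives the claim.

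The same argument bounds $\langle|\sigma_\pm^{(j+1)}-\sigma_\pm^{(j)}|\rangle$, so the fractions (1.4) converge almost surely. $\bullet$

## 3. Counting by the length of the longest run.

A run of length $L$ has probability of order $p^L$, and its largest eigenvalue is close to $R-\pi^2/L^2$. The competition between the two effects is described by
$$
V(L)=\lambda L+\frac{\pi^2m}{RL^2}.
$$
The minimum of $V$ is $S$, attained at $L_*=2S/(3\lambda)$, where the two terms are $2S/3$ and $S/3$. Put
$$
I=[L_*/2,\,2L_*],\qquad K=\lceil(\ln m)^2\rceil,\qquad \rho_L=h+2\cos\frac{3\pi}{2L}.
$$
A word next to a run of the letter $e$ is *good* if it has at most $3m$ letters, has no run longer than $K$, and does not begin with $e$. From now on $m$ is large, and all estimates are uniform in the good words.

For good words, $\bar\eta(\pi/s)$ is analytic and bounded for $|s|\ge CK^2$ and $|\varepsilon|\le1/m$. By Cauchy's estimate its derivative in $s$ is $O(1/L_*)$ for $|s|\ge L_*/5$. By the contraction principle, for complex $L$ with ${\rm Re}\,L>L_*/4$ the equation
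$$
\Lambda(s):=s-\bar\eta(\pi/s)=L\tag{3.1}
$$
has a unique solution with $|s|\ge CK^2$. This solution $s(L)=L+O(1)$ is simple, and analytic in $L$ and $\varepsilon$. Let $E(L)=h+2\cos(\pi/s(L))$.

**Proposition 4**

Let $e$ be extremal, let $L\in I$, and let $u,v$ be good. For the chain $u\,e^L\,v$, with the right sides taken at $\varepsilon=0$,
$$
{\rm tr}\,J^m=\sum_{\omega:\,e_\omega=e}\omega^mE_\omega(L)^m+O(m\rho_L^m),
$$
$$
(J^m)_{11}=\sum_{\omega:\,e_\omega=e}\omega^mE_\omega(L)^m\,\partial_\varepsilon E_\omega(L)+O(m\rho_L^m).
$$
Here the index $1$ refers to the leftmost site. The sums have one term if $h>0$ and two if $h=0$.

Proof: let $|\varepsilon|\le1/m$, and let $z$ be an eigenvalue of $J+\varepsilon P$ with $|z|>\rho_L$. Put $\zeta=z/|z|$. A unit eigenvector satisfies ${\rm Re}\,\zeta^{-1}(\psi,J\psi)\ge R-C/L^2$.

Let $\gamma=\min(\gamma_0,\delta_\zeta(e))$. If $\gamma>0$, every $K+1$ consecutive letters include one with $\delta_\zeta\ge\gamma$, and Proposition 1(i) forces $K+6\pi/\gamma\ge cL$. So in all cases $\delta_\zeta(e)\le C/L$. Since
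$$
\delta_{\omega e^{i\theta}}(e_\omega)=h(1-\cos\theta)+1-|\cos\theta|,
$$
we get $|\zeta-\omega|\le CL^{-1/2}$ for some $\omega$ with $e_\omega=e$. As $|z|\le R+1/m$, it follows that $z/\omega=h+2\cos\varphi$ with $|\varphi|\le CL^{-1/4}$.

This value of $\varphi$ lies in the disc of Proposition 2, applied to the matrix divided by $\omega$. By (2.3), $(L+\bar\eta)\varphi=n\pi$ with an integer $n\ne0$, and we may take $n>0$. Then $\varphi=(n\pi/L)(1+O(1/L))$, and
$$
|z|=R-(1+o(1))\,n^2\pi^2/L^2 .
$$
For $n\ge2$ this contradicts $|z|>\rho_L$. For $n=1$ we have equation (3.1), which gives exactly one simple eigenvalue for each $\omega$.

All other eigenvalues have modulus at most $\rho_L$, and there are at most $7m$ of them. This proves the first formula, uniformly for $|\varepsilon|\le1/m$, with $E_\omega$ evaluated at $\varepsilon/\omega$. The second follows from
$$
(m+1)(J^m)_{11}=\partial_\varepsilon\,{\rm tr}(J+\varepsilon P)^{m+1}\big|_{\varepsilon=0}
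$$
by applying Cauchy's estimate to the remainder on $|\varepsilon|=1/m$. $\bullet$

We call a quantity *negligible* if it is $O(m^{-r}R^me^{-S})$ for every $r$. The sign $\simeq$ denotes equality up to a negligible quantity. Integrals in $\varphi$ are over the real interval $\pi/\varphi\in I$, with $E=h+2\cos\varphi$.

**Proposition 5**

For good words, at $\varepsilon=0$,
$$
\sum_{L\in I}p^LE(L)^m\simeq\frac{2m}\lambda\int p^{\pi/\varphi-\bar\eta}\,E^{m-1}\sin\varphi\,d\varphi,
$$
$$
\sum_{L\in I}p^LE(L)^m\,\partial_\varepsilon E(L)\simeq2\int p^{\pi/\varphi-\bar\eta}\,E^m\sin\varphi\;\partial_\varepsilon\eta_-\,d\varphi .
$$

Proof: let $L$ be complex, within distance $m^{1/6}$ of $I$. Since $s(L)=L+O(1)$ and $m\,({\rm Im}\,L)^2/L_*^4=O(1)$,
$$
|p^LE(L)^m|\le CR^me^{-V({\rm Re}\,L)} .
$$
Also $|\partial_\varepsilon E|\le Cm$. By Cauchy's estimate, the $r$-th derivative of either summand is $O(m^{1-r/6}R^me^{-S})$ on $I$. Near the ends of $I$ we have $V\ge4S/3$, so the summands and their derivatives are negligible there. The Euler–Maclaurin formula, taken to arbitrary order, therefore replaces each sum by an integral with negligible error.

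Substitute $L=\Lambda(s)$. The path $s(I)$ lies within bounded distance of $I$. By Cauchy's theorem we may move it onto $I$, the two connecting segments being negligible.

The first integral is now $\int_Ip^{\Lambda}\Lambda' E^m\,ds$. Since $p^\Lambda\Lambda'=-(p^\Lambda)'/\lambda$, integration by parts gives the first formula. In the second integral, (3.1) gives $\partial_\varepsilon E=(dE/ds)\,\partial_\varepsilon\eta_-/\Lambda'$, and the Jacobian $\Lambda'$ cancels. $\bullet$

The eigenvalue $E(L)$ depends jointly on the two words. After the sum over $L$, each integrand is a function of $u$ times a function of $v$, so the two averages can be taken separately.

**Proposition 6**

Under assumptions 1–3, as $m\to\infty$,
$$
T_m\sim\frac{2m}\lambda\sum_{\omega\in\Omega}\omega^m\int p^{\pi/\varphi}(h+2\cos\varphi)^{m-1}\sin\varphi\;A^+_\omega(\varphi)A^-_\omega(\varphi)\,d\varphi,\tag{3.2}
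$$
$$
D_m\sim2\sum_{\omega\in\Omega}\omega^m\int p^{\pi/\varphi}(h+2\cos\varphi)^{m}\,\frac{\sin^2\varphi}{\varphi}\;A^+_\omega(\varphi)B_\omega(\varphi)\,d\varphi.\tag{3.3}
$$
These relations mean that, for any $r$, truncation of the formal series at a sufficiently high order leaves an error $O(m^{-r}R^me^{-S})$. The integrals have complete expansions in powers of $1/S$, which begin with (1.2) and (1.3).

Proof: from the definitions of $V$ and $L_*$,
$$
w_L^m\le CR^me^{-4S/3}\quad(L\le L_*/2),\qquad\quad p^{2L_*}=e^{-4S/3},
$$
$$
p^Lw_L^m\le CR^me^{-S},\qquad p^L\rho_L^m\le CR^me^{-(3/2)^{2/3}S}\qquad(L\in I).\tag{3.4}
$$

The element $(M^m)_{00}$ depends only on the letters in $[-m,m]$. Let $L$ be the length of a longest run that meets this interval. By (2.1), $|(M^m)_{00}|\le w_L^m$. Such a run has at most $2m+L$ positions, and for each position and letter its probability is at most $p^L$. By (3.4) and a union bound, the following cases give negligible contributions:

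- $L\notin I$.
- The letter of the run has probability $p'<p$. This gains a factor $(p'/p)^{L_*/2}$.
- The $3m$ letters on one side of the run contain a run longer than $K$. By independence this gains a factor $Cmp^K$.

In the remaining configurations, a run of a letter $e$ of probability $p$, with length $L\in I$, meets $[-m,m]$ and is flanked by good words $u,v$ of length $3m$. The chain $u\,e^L\,v$ covers $[-3m,3m]$, so this run is unique. Moreover $(M^m)_{00}$ is a diagonal element of the matrix $J^m$ of the chain.

By translation invariance, summing over the position of the run amounts to summing $(J^m)_{kk}$ over the sites within distance $m$ of it. Each of the other sites of the chain contributes at most $w_K^m$, which is negligible. Hence
$$
T_m\simeq\sum_e\sum_{L\in I}p^L\,\big\langle{\rm tr}\,J^m;\ u,v\text{ good}\big\rangle ,
$$
where the semicolon restricts the average to an event.

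On the half-line we use the interval $[1,m]$, and $u$ is the whole word to the left of the run. The same argument gives
$$
D_m\simeq\sum_e\sum_{j=0}^{m-1}\sum_{L\in I}p^L\,\big\langle(J^m)_{11};\ u,v\text{ good}\big\rangle,
$$
where $u$ has $j$ letters and $v$ has $3m$.

Insert Propositions 4 and 5 and use (2.5). The remainders are negligible by (3.4). Since $u$ and $v$ are independent, we obtain (3.2) and (3.3), up to negligible terms, with
$$
\langle F^\pm_{3m};\text{good}\rangle\ \text{ in place of }A^\pm(\varphi),\qquad\sum_{j<m}\langle H_j;\text{good}\rangle\ \text{ in place of }B(\varphi).
$$
These functions are analytic and bounded by $CmK^4$ for $|\varphi|\le cK^{-2}$. In the integrals $\varphi=O(m^{-1/3})$, so Taylor polynomials of high enough order approximate them to any prescribed power of $1/m$.

In each Taylor coefficient we may drop the restriction on the runs, because the coefficient is polynomially bounded and the excluded event has probability $O(mp^K)$. By Proposition 3, the coefficients then differ from those of $A^\pm(\varphi)$ and $B(\varphi)$ by less than any power of $1/m$. This proves (3.2) and (3.3).

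To expand the integrals, put $\varphi=\varphi_*e^y$, where $\varphi_*=\pi/L_*=3\pi\lambda/(2S)$ and $m\varphi_*^2=RS/3$. Then
$$
p^{\pi/\varphi}E^m=R^m\exp\Big[-\frac S3(e^{2y}+2e^{-y})+\frac{\pi^2\lambda^2(R-6)}{16R}\,\frac{e^{4y}}S+O(S^{-3})\Big],
$$
and the omitted terms form a power series in $1/S$. Laplace's method gives a complete expansion, with
$$
\int_{-\ln2}^{\ln2} e^{2y}\,e^{-S(e^{2y}+2e^{-y})/3}\,dy=\sqrt{\frac\pi S}\;e^{-S}\Big(1+\frac5{12S}+O(S^{-2})\Big).
$$
The other factors differ from their leading terms at order $\varphi^2=O(S^{-2})$. This gives (1.2) and (1.3). $\bullet$

For a general complex law the leading sums in (1.2) and (1.3) may vanish. In the following examples we show that they do not, for the lengths at which the counted walks exist.

**Example 1: walks that visit each site a multiple of $q$ times.**

Let $h=0$, and let $x_k$ be uniform on the $q$-th roots of unity, $q\ge2$. Then $T_m$ counts the closed walks, and $D_m$ the Dyck paths, that arrive at each site a multiple of $q$ times [4]. Here $p=1/q$, the set $\Omega$ consists of the $2q$-th roots of unity, and the amplitudes do not depend on $\omega$.

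The map $\sigma\mapsto1/(2-\sigma)$ increases $\eta(\sigma)$ by one. Since $\sigma_+=1/(2-\sigma_-)$, we have $A^+=qA^-$. For $m$ divisible by $2q$,
$$
T_m=\frac{4q^2(A^-)^2}{3\ln q}\sqrt{\pi S}\;2^me^{-S}\Big(1+\frac\kappa S+\cdots\Big),
$$
$$
D_m=\frac{8q^2A^-B}{3m}\sqrt{\pi S}\;2^me^{-S}\Big(1+\frac\kappa S+\cdots\Big),\tag{3.5}
$$
with $S=\frac32(\pi^2m\ln^2q)^{1/3}$ and $\kappa=\frac5{12}-\frac{\pi^2}8\ln^2q$.

**Proposition 7**

For every $q\ge2$, both $A^-$ and $B$ are strictly positive.

Proof: let $Y=1/(1-\sigma_-)=\eta(\sigma_-)+\frac12$ and $Y_j=1/(1-\sigma^{(j)}_-)$. Let $\nu$ be the number of initial letters with $x=1$. Each of them adds one to $Y$, and $Y$ is bounded on the event $x_1\ne1$. Hence, for $|t|<\lambda$,
$$
f(t):=\langle e^{tY}\rangle=\frac{\langle\chi e^{tY}\rangle}{1-pe^t}.
$$
The numerator is entire of exponential type, and at $t=\lambda$ it equals $p^{-1/2}A^-$.

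Each $Y_j$ is a power series in $x_1,\dots,x_j$ that converges for $|x_i|\le1$. Its coefficients are non-negative and non-decreasing in $j$. All moments of $x$ are non-negative and $|Y_j|\le\nu+C$. By dominated convergence,
$$
0\le\langle Y_j^r\rangle\le\langle Y^r\rangle .
$$
Thus $f$ has non-negative Taylor coefficients, and $A^-\ge0$.

Suppose that $A^-=0$. Then $f$ has no singularity on the positive axis, so by Pringsheim's theorem it is entire. It is of exponential type, by the maximum principle, because $|1-pe^t|$ is bounded below outside small discs around its zeros. Hence $\langle Y_j^r\rangle\le C^r$ for all $j$ and $r$.

However, $Y_j$ takes finitely many values, and one of them is $j+1$. So $\sum_r\langle Y_j^r\rangle z^r=\langle(1-zY_j)^{-1}\rangle$ has a pole at $z=1/(j+1)$. This is a contradiction for large $j$, and $A^->0$.

Finally, a cyclic shift of the steps turns any closed walk into a Dyck path and preserves the constraint. Therefore $T_m\le mD_m$, which gives $B\ge A^-/(2\ln q)$. $\bullet$

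**Example 2: the constant for even-visiting walks.**

For $q=2$ and $m=4k$, eq. (3.5) proves (1.1), with
$$
B^{(0)}=\sqrt{\frac23}\;\frac{A^+B}{\ln2}.
$$
The amplitudes take a simple form in the variable $b=2\eta(\sigma_-)$, which equals $1$ for the empty word. A new first letter acts as $b\mapsto b+2$ if $x=1$, and as $b\mapsto1/(b+2)$ if $x=-1$. Thus $n-1$ letters $+1$ followed by one letter $-1$ act as $b\mapsto1/(2n+b)$, and this block has probability $2^{-n}$. It follows that
$$
A^+=\langle2^{\xi/2}\rangle,\qquad\xi=\cfrac1{2\nu_1+\cfrac1{2\nu_2+\cdots}},
$$
where the $\nu_i$ are independent and ${\rm Prob}(\nu_i=n)=2^{-n}$ for $n\ge1$. By (2.5) and the chain rule,
$$
B=\sum_{r\ge0}(-1)^r(\mathcal L^rg)(1),\qquad g(b)=2^{b/2},\qquad(\mathcal Lg)(b)=\sum_{n\ge1}\frac{2^{-n}}{(2n+b)^2}\,g\Big(\frac1{2n+b}\Big).
$$
On $[0,1]$ we have $\mathcal Lg\le0.18\,g$, so the terms of this alternating series decrease geometrically. Evaluation by hand gives
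$$
B=1.41421-0.07698+0.00896-0.00093+\cdots\approx1.345,\qquad A^+\approx1.114,\qquad B^{(0)}\approx1.765 .
$$
The first relative correction to (1.1) is $\kappa/S\approx-0.044\,k^{-1/3}$. It decays more slowly than the $k^{-2/3}$ assumed in [6]. Its sign is consistent with the slightly lower value $1.760$ extrapolated there.

**Example 3: statistics of the height.**

Choose uniformly one of the Dyck paths of Example 1, and call its height $X$. Replace each $x_k$ independently by zero with probability $1-e^{-t}$, where $0\le t\le1$. This multiplies the weight of a path by $e^{-tX}$ and changes $\lambda=\ln q$ into $\lambda+t$.

The set $\mathcal A$, with zero included, does not depend on $t$, and $p$ stays in a compact subset of $(0,1)$. All our estimates are therefore uniform in $t$, and the amplitudes are continuous in $t$ by Proposition 3. As $m\to\infty$ and $t\to0$, eq. (1.3) and Proposition 7 give
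$$
\mathbb E\,e^{-tX}=(1+o(1))\exp\big[S-S(1+t/\lambda)^{2/3}\big].
$$
Put $\tau^2=2S/(9\lambda^2)$ and $t=z/\tau$. Then $\mathbb E\,e^{-z(X-L_*)/\tau}\to e^{z^2/2}$ for every $z>0$. Convergence of moment generating functions to that of a given law, on any open interval, implies convergence in distribution [16]. Hence $(X-L_*)/\tau$ is asymptotically a standard Gaussian. For $q=2$, cumulants of the height of order $k^{1/3}$ were predicted in [6].

**Example 4: returns on the lamplighter group.**

A walker on $\mathbb Z$ moves left, moves right, or switches the lamp at the current site, each with probability $1/3$. This is the simple random walk on $\mathbb Z_2\wr\mathbb Z$ with its standard generators. It is at the identity when the walk is closed and every lamp has been switched an even number of times. As in the known correspondence with random Schrödinger operators [17], the return probability is $P_m=3^{-m}T_m$, with $x_k=1$ and $h_k=\pm1$ equally likely.

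Here $R=3$, $p=1/2$, $\Omega=\{\pm1\}$ and $\sigma_+=\sigma_-$. The two letters act on $b=2\eta$ as $b\mapsto b+2$ and $b\mapsto2-1/(b+2)$. For even $m$, eq. (1.2) gives
$$
P_m=\frac{4A^2}{3\ln2}\sqrt{\pi S}\,e^{-S}\Big[1+\Big(\frac5{12}-\frac{\pi^2\ln^22}{16}\Big)\frac1S+O(S^{-2})\Big],\qquad S=\frac32\Big(\frac{2\pi^2m\ln^22}{3}\Big)^{1/3},
$$
where, with $\nu_i$ as in Example 2,
$$
A=\langle2^{-\xi/2}\rangle>0,\qquad\xi=\cfrac1{2\nu_1+2-\cfrac1{2\nu_2+2-\cdots}} .
$$
Revelle [10] proved an equivalent of the form $c_1m^{1/6}e^{-c_2m^{1/3}}$ for the generating set whose matrix splits into finite blocks. The formula above holds for the standard generators, whose matrix does not split.
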